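\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vg}{\mathbf g}
\newcommand{\vq}{\mathbf q}
\newcommand{\vn}{\mathbf n}
\newcommand{\vV}{\mathbf V}
\newcommand{\vk}{\mathbf k}
\newcommand{\ph}{\boldsymbol\varphi}
\newcommand{\bS}{\mathbb S}
\newcommand{\I}{\mathbb I}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\tvu}{\tilde{\mathbf u}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
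\newcommand{\dd}{\mathsf d}
\newcommand{\Ov}{\overline}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iT}{\int_{\Omega_T}}
\DeclareMathOperator{\Div}{div}

\title{Navier--Stokes--Fourier system with Dirichlet boundary conditions: existence by a single limit passage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Chaudhuri and Feireisl on global weak solutions of the compressible Navier--Stokes--Fourier system with prescribed boundary velocity, boundary temperature and inflow density. The solution is the limit of a one--parameter time stepping scheme. Each step consists of two convex minimizations and an explicit change of variables. We also include a short proof of weak--strong uniqueness.
\end{abstract}

\section{Introduction}

A compressible, viscous and heat conducting fluid in a bounded domain $\Omega\subset\mathbb R^d$, $d=2,3$, is described by its \emph{density} $\vr$, \emph{velocity} $\vu$ and \emph{temperature} $\vt$. They solve
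\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\nonumber\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p&=\Div\bS+\vr\vg,\label{nsf}\\
\partial_t(\vr e)+\Div(\vr e\vu)+\Div\vq&=\bS:\nabla\vu-p\Div\vu.\nonumber
\end{align}
The viscous stress and the heat flux are
\[
\bS(\vt,\nabla\vu)=2\mu(\vt)\mathbb D^0\vu+\eta(\vt)\Div\vu\,\I,\qquad \vq=-\kappa(\vt)\nabla\vt,
\]
where $\mathbb D^0\vu$ is the traceless symmetric part of $\nabla\vu$. With $\vn$ the outer normal, the boundary conditions read
\begin{equation}\label{bc}
\vu=\vu_B,\quad\vt=\vt_B\ \text{ on }\partial\Omega,\qquad \vr=\vr_B\ \text{ where }\vu_B\cdot\vn<0.
\end{equation}

Chaudhuri and Feireisl \cite{CF} showed that this problem has global weak solutions for arbitrary finite energy data. Our aim is a simpler, complete proof of that theorem, with the same hypotheses and the same notion of solution (Theorem \ref{main}).

The paper \cite{CF} supplies the weak formulation and the a priori bounds. For the convergence of its approximations it refers to \cite{FN21}, which builds on \cite{L,F01,FN}; see also \cite[Chapter 12]{FN22}. In that approach, a Galerkin system is coupled with two parabolic equations by a fixed point argument. The Galerkin projection, an artificial viscosity and an artificial pressure are then removed in turn, and compactness of the density is proved twice. Penalization \cite{B} adds a further limit. The barotropic construction in \cite{CMZ} avoids artificial viscosity but has five parameters. The finite volume scheme in \cite{FLSY} converges if the numerical solutions are assumed bounded.

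The present proof has one parameter and one limit. It rests on three observations.
\begin{itemize}
\item {\bf The equations decouple.} If the velocity gradient is constrained to be at most of order $N$, the fluid can be moved by the explicit map $x\mapsto x+h\vu(x)$. Velocity and temperature are then found from separate convex problems, with no fixed point and no parabolic theory.
\item {\bf The constraint costs little.} Its reaction force tends to zero in a negative Sobolev norm. So the approximate momentum equation accepts the test functions of Lions' method, which a Galerkin equation does not.
\item {\bf One estimate controls the pressure.} If the Newtonian kernel in these test functions is cut off at distance $\ep$, the inertial terms are $O(\ep^\alpha)$. This yields both the interior equi--integrability of the pressure and the effective viscous flux identity. The Bogovskii operator, the Div--Curl lemma and commutator theorems for Riesz transforms are not needed.
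\end{itemize}

Several ingredients are borrowed. The harmonic extension of $\vt_B$ and the estimate of the entropy flux come from \cite{CF}. The effective viscous flux and the use of $\vr\log\vr$ are due to Lions \cite{L}, and the bound on density oscillations to Feireisl \cite{F01}. The compactness argument for the temperature follows \cite{FN}. Lagrangian variational time steps appear in \cite{CSW,BKS}, a constraint on $\Div\vu$ in \cite{FLM}, and kernel estimates of the inertial terms in \cite{BJ}. Extension across the inflow boundary is used in \cite{CJN}, and test functions built from the distance to the boundary in \cite{K}. Besides textbook analysis, we quote only Korn's inequality, Lipschitz truncation and the DiPerna--Lions lemma. Each is stated where it is first needed.

Section \ref{W} recalls the weak formulation. Section \ref{U} treats weak--strong uniqueness, the other result of \cite{CF}. There we assume a little more smoothness of the equation of state than \cite{CF} states, because the proof in \cite{CF} needs it too. Section \ref{X} proves existence. It uses neither that assumption nor Section \ref{U}.

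\section{Weak formulation}\label{W}

We write $\Omega_T=(0,T)\times\Omega$, $L^pL^q=L^p(0,T;L^q(\Omega))$, and $D_t=\partial_t+\vu\cdot\nabla$. With $s$ the specific entropy, put
\[
E=\vr e,\quad S=\vr s,\quad F=E-\vt S,\qquad \sigma=\frac{\bS:\nabla\vu}{\vt},\quad\gamma=\frac{\kappa|\nabla\vt|^2}{\vt^2}.
\]
In boundary integrals, $\vr$ means $\vr_B$ on the inflow part and an additional unknown on the outflow part. We let $\dd(x)={\rm dist}(x,\mathbb R^d\setminus\Omega)$ and $c_\delta=\min\{1,\max\{\dd/\delta-1,0\}\}$.

\subsection{Mass, momentum and entropy}

For $0\le\tau\le T$, $\varphi\in C^1(\Ov{\Omega_T})$ and $\ph\in C^1_c([0,T]\times\Omega;\mathbb R^d)$, we require
\begin{align}
\Big[\iO\vr\varphi\Big]_0^\tau+\int_0^\tau\!\!\int_{\partial\Omega}\vr\varphi\,\vu_B\cdot\vn&=\int_0^\tau\!\!\iO\vr D_t\varphi,\label{mass}\\
\Big[\iO\vr\vu\cdot\ph\Big]_0^\tau&=\int_0^\tau\!\!\iO\big(\vr\vu\cdot D_t\ph+(p\I-\bS):\nabla\ph+\vr\vg\cdot\ph\big).\label{mom}
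\end{align}
For $0\le\varphi\in C^1_c([0,T)\times\Omega)$, we require
\begin{equation}\label{ent}
-\iO S_0\varphi(0)-\iT\Big(SD_t\varphi+\frac\vq\vt\cdot\nabla\varphi\Big)\ge\iT(\sigma+\gamma)\varphi.
\end{equation}

\subsection{Ballistic energy}

Let $\Theta\in C^1(\Ov{\Omega_T})$ be positive and equal to $\vt_B$ on $\partial\Omega$. Put $\cB=\iO(\frac12\vr|\vu-\vu_B|^2+E-\Theta S)$. For each such $\Theta$ and each $0\le\psi\in C^1_c[0,T)$, we require
\begin{multline}\label{bal}
-\psi(0)\cB(0)-\int_0^T\psi'\cB+\int_0^T\!\psi\int_{\partial\Omega}F(\vr,\vt_B)\,\vu_B\cdot\vn+\iT\psi\Theta(\sigma+\gamma)\\
\le\iT\psi\Big((\bS-p\I):\nabla\vu_B+\vr(\vu-\vu_B)\cdot(\vg-D_t\vu_B)-SD_t\Theta-\frac\vq\vt\cdot\nabla\Theta\Big).
\end{multline}
This does not depend on the $C^1$ extension of $\vu_B$. Indeed, by using $c_\delta\ph$ one extends \eqref{mom} to all $\ph\in C^1$ vanishing on $\partial\Omega$. Passing from $\vu_B$ to another extension $\mathbf U$ then amounts to adding \eqref{mom} with $\ph=\psi(\vu_B-\mathbf U)$ and \eqref{mass} with $\varphi=\frac\psi2(|\mathbf U|^2-|\vu_B|^2)$.

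\subsection{Constitutive relations}

As in \cite{CF}, with $Z=\vr\vt^{-3/2}$ and $a>0$,
\begin{equation}\label{eos}
\begin{gathered}
E=E_m+a\vt^4,\qquad S=S_m+\tfrac43a\vt^3,\qquad p=\tfrac23E_m+\tfrac13a\vt^4,\\
E_m=\tfrac32\vt^{5/2}P(Z),\qquad S_m=\vr\,\mathcal S(Z),\qquad \mathcal S'(Z)=-\tfrac32Z^{-2}\big(\tfrac53P-ZP'\big),\\
P\in C^1[0,\infty),\quad P(0)=0,\quad P'>0,\\
0<\tfrac53P-ZP'\le CZ\ \ (Z>0),\qquad \lim_{Z\to\infty}Z^{-5/3}P(Z)=p_\infty>0.
\end{gathered}
\end{equation}
The transport coefficients are $C^1$ on $[0,\infty)$. For some $\Lambda\in[\frac12,1]$ and $\beta\ge3$, they satisfy
\begin{equation}\label{tr}
c(1+\vt^\Lambda)\le\mu\le C(1+\vt^\Lambda),\quad0\le\eta\le C(1+\vt^\Lambda),\quad c(1+\vt^\beta)\le\kappa\le C(1+\vt^\beta).
\end{equation}

From \eqref{eos} we get $P\ge p_\infty Z^{5/3}$, $P'\ge c(1+Z^{2/3})$ and $0<-\mathcal S'\le C/Z$. Hence
\begin{gather}
c(\vr^{5/3}+\vt^4)\le p\le E\le C(1+\vr^{5/3}+\vt^4),\qquad\partial_\vr p\ge c(\vt+\vr^{2/3}),\label{T1}\\
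S_m\le C(\vr+\vt^{3/2}),\qquad|S_m|\le C\vr(1+|\log\vr|+|\log\vt|).\label{T2}
\end{gather}
Moreover, $\partial_\vt F=-S$ and $\vr\partial_\vr F-F=p$. Thus $F$ is convex in $\vr$, and $F(0,\vt)<0$.

Call a triple $(\vr,E_*,S_*)$ with $\vr,E_*\ge0$ \emph{admissible} if
\begin{equation}\label{adm}
E_*-\Theta S_*\ge F(\vr,\Theta)\quad\text{for all }\Theta>0.
\end{equation}
The relation $\partial_\vt E=\vt\partial_\vt S\ge0$ holds for matter and for radiation separately. So for each of them $\vt\mapsto E-\Theta S$ is minimal at $\vt=\Theta$. Therefore \eqref{adm} holds whenever, for some $\theta_1,\theta_2>0$,
\begin{equation}\label{two}
E_*=E_m(\vr,\theta_1)+a\theta_2^4,\qquad S_*\le S_m(\vr,\theta_1)+\tfrac43a\theta_2^3.
\end{equation}
Multiplication by $\lambda\in(0,1]$ preserves admissibility, since $F(\lambda\vr,\Theta)\le\lambda F(\vr,\Theta)$. Finally, let $\Theta$ range in a compact subset of $(0,\infty)$. Then \eqref{T1}, \eqref{T2}, and \eqref{adm} with $2\Theta$ in place of $\Theta$ give
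\begin{equation}\label{coer}
F(\vr,\Theta)\ge c\vr^{5/3}-C,\qquad E_*-\Theta S_*\ge c(E_*+|S_*|)-C.
\end{equation}

\subsection{Weak solutions}

\begin{Definition}[\cite{CF}]\label{def}
Let $r=8/(5-\Lambda)$. A \emph{weak solution} is a trio $(\vr,\vt,\vu)$ with $\vr\ge0$, $\vt>0$ a.e., and
\begin{gather*}
\vr\in C_{\rm weak}([0,T];L^{5/3}),\quad\vr\vu\in C_{\rm weak}([0,T];L^{5/4}),\quad\vu-\vu_B\in L^rW_0^{1,r},\\
\vt\in L^\infty L^4,\quad\vt-\vt_B\in L^2W^{1,2}_0,\quad\log\vt\in L^2W^{1,2}.
\end{gather*}
Its outflow density lies in $L^{5/3}$ with weight $\vu_B\cdot\vn$. It satisfies \eqref{mass}--\eqref{bal}, with all integrals finite and with the values at $t=0$ given by the initial data.
\end{Definition}

We use Korn's inequality \cite{FN} in the form $\|\nabla\vv\|_q\le C_q\|\mathbb D^0\vv\|_q$ for $\vv\in W_0^{1,q}(\Omega)$, $1<q<\infty$.

\section{Relative energy and weak--strong uniqueness}\label{U}

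In this section $\beta=3$, and $P'$ is locally Lipschitz on $(0,\infty)$. The latter is not listed in \cite[Theorem 3.1]{CF}, but the proof there uses it when it treats the Taylor remainders of $p$ and $s$ as quadratic. We make no uniqueness claim without it.

Let $(\tvr,\tvt,\tvu)$ be a strong solution with the same data as a weak solution $(\vr,\vt,\vu)$. By this we mean that it is $C^1$ on $\Ov{\Omega_T}$, that $\tvr,\tvt>0$, and that $\nabla^2\tvt$, $\nabla^2\tvu$ are bounded and continuous. A tilde marks its values, and a dot denotes $\partial_t+\tvu\cdot\nabla$.

\subsection{Relative energy inequality}

Put $\vv=\vu-\tvu$ and $G=\partial_\vr F$, so that $dp=\vr\,dG+S\,d\vt$. The relative energy of \cite{FN12} is
\[
\cE=\tfrac12\vr|\vv|^2+\big[E-\tvt S-F(\vr,\tvt)\big]+\big[F(\vr,\tvt)-\tilde G\vr+\tilde p\big].
\]
Call a point \emph{essential} if $\frac12\min\tvr\le\vr\le2\max\tvr$ and the same holds for $\vt$. Call it \emph{residual} otherwise. The first bracket increases as $\vt$ moves away from $\tvt$, and the second is convex in $\vr$. Both have a nondegenerate zero. Together with \eqref{coer}, this gives
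\[
C\cE\ge\begin{cases}|\vv|^2+|\vr-\tvr|^2+|\vt-\tvt|^2&\text{at essential points},\\ \vr|\vv|^2+1+E+|S|&\text{at residual points}.\end{cases}
\]

Take \eqref{bal} with the extensions $\tvu,\tvt$ and with $\psi\to1_{[0,\tau]}$. Subtract \eqref{mass} with $\varphi=\tilde G$, and add the integral of $\partial_t\tilde p+\Div(\tilde p\tvu)=\dot{\tilde p}+\tilde p\Div\tvu$. The boundary integrand is the second bracket in $\cE$ times $\vu_B\cdot\vn$, so it is nonnegative. Using the strong momentum equation, we get for a.a.\ $\tau$
\begin{equation}\label{rei}
\iO\cE(\tau)+\int_0^\tau\!\!\iO\tvt(\sigma+\gamma)\le\int_0^\tau\!\!\iO\Big(\bS:\nabla\tvu+\tilde\bS:\nabla\vv-\frac\vq\vt\cdot\nabla\tvt-\Pi+\vv\cdot\mathbf Z+C\cE\Big),
\end{equation}
where
\[
\Pi=(p-\tilde p)\Div\tvu+(S-\tilde S)\dot{\tvt}+(\vr-\tvr)\dot{\tilde G},\qquad
\mathbf Z=\Big(\frac\vr\tvr\tilde S-S\Big)\nabla\tvt+\Big(1-\frac\vr\tvr\Big)\Div\tilde\bS.
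\]

\subsection{Weak--strong uniqueness}

Regard $\Pi$ as a function of $(\vr,\vt)$. By the symmetry of the Hessian of $F$, its differential at $(\tvr,\tvt)$ is
\[
(\dot{\tvr}+\tvr\Div\tvu)\,dG+(\dot{\tilde S}+\tilde S\Div\tvu)\,d\vt=\big(\tilde\sigma+\tilde\gamma-\Div(\tilde\vq/\tvt)\big)\,d\vt.
\]
Hence $\Pi=(\tilde\sigma+\tilde\gamma-\Div(\tilde\vq/\tvt))(\vt-\tvt)+O(\cE)$. Insert this in \eqref{rei} and integrate by parts. Set
\[
\mathbb Y=\nabla\vu-\frac\vt\tvt\nabla\tvu,\qquad\boldsymbol\ell=\nabla\log\frac\vt\tvt,\qquad\cD=\frac\tvt\vt\bS(\vt,\mathbb Y):\mathbb Y+\tvt\kappa|\boldsymbol\ell|^2.
\]
The dissipative terms then combine exactly, and we obtain
\begin{equation}\label{rei2}
\iO\cE(\tau)+\int_0^\tau\!\!\iO\cD\le\int_0^\tau\!\!\iO\Big(\big(\tilde\bS-\bS(\vt,\nabla\tvu)\big):\mathbb Y+(\vt\tilde\kappa-\tvt\kappa)\nabla\log\tvt\cdot\boldsymbol\ell+\vv\cdot\mathbf Z+C\cE\Big).
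\end{equation}

Let $\xi=\vt/\tvt-1$. Then $\xi^2\le C\cE$ and $|\nabla\xi|^2\le C\cD$, so by interpolation $\|\xi\|_4^2\le\iO(\ep\cD+C_\ep\cE)$. We have $\nabla\vv=\mathbb Y+\xi\nabla\tvu$ and $\vt\in L^\infty L^4$. The Korn, H\"older and Sobolev inequalities therefore give $\|\vv\|_4^2+\|\mathbb Y\|_r^2\le C\iO(\cD+\cE)$.

The first term on the right of \eqref{rei2} is at most $C\|\xi\|_4\|\mathbb Y\|_r$. For the second, note that $|\vt\tilde\kappa-\tvt\kappa|^2\le C\kappa\cE$. The third is $O(\cE)$ at essential points. At residual points, \eqref{T2} gives
\[
|\vv\cdot\mathbf Z|\le C\cE+C|\vv|(1+\vt^3)+C\vr|\vv|\,|\log(\vt/\tvt)|.
\]
The integrals of the last two terms are bounded by $C\|\vv\|_4(\iO\cE)^{1/2}$ and by $C\|\sqrt\vr\|_3\|\sqrt\vr\vv\|_2\|\boldsymbol\ell\|_2$, respectively. So the right side of \eqref{rei2} is at most $\int_0^\tau\!\iO(\cD+C\cE)$. Gronwall's lemma yields the following result.

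\begin{Theorem}[Weak--strong uniqueness]
Assume \eqref{eos}, \eqref{tr} with $\beta=3$, and let $P'$ be locally Lipschitz on $(0,\infty)$. Then a weak and a strong solution with the same data coincide in $\Omega_T$.
\end{Theorem}

\section{Existence of weak solutions}\label{X}

Let $\Omega$ be of class $C^3$ and let $\vg$ be bounded. Let $\vu_B,\vr_B,\vt_B$ be $C^2$, with $\vr_B,\vt_B>0$. Extend them to $[0,T]\times\mathbb R^d$ so that $\vu_B$ has compact support and $\vr_B,\vt_B$ lie between positive constants. Following \cite{CF}, we assume one of two conditions:
\begin{itemize}
\item[(A)] $\vt_B$ does not depend on $x\in\partial\Omega$;
\item[(B)] $\Lambda=1$, $\beta>6$, and $\mathcal S(Z)\to0$ as $Z\to\infty$ (the Third law).
\end{itemize}
Let $\vr_0,\vt_0>0$ and $\vu_0$ have finite ballistic energy. By \eqref{coer}, the functions $\vr_0|\vu_0|^2$, $E(\vr_0,\vt_0)$ and $S_0=S(\vr_0,\vt_0)$ are integrable.

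\subsection{Approximation scheme}

Fix a large integer $N$, and put $h=TN^{-7}$ and $t_j=jh$. Constants $C$ do not depend on $N$ or $j$. For a given function, the superscript $j$ denotes its value at $t_j$, except that $\vg^j$ is the mean over $(t_j,t_{j+1})$. We omit the index within a single cycle.

The input of cycle $j$, $0\le j<N^7$, consists of bounded functions $(\vr,\vw,E_*,S_*)$ on $\Omega$ such that
\begin{equation}\label{input}
(\vr,E_*,S_*)\text{ is admissible},\quad0<\vr\le N^2,\quad|\vw|\le CN,\quad\inf\big(E_*-\tfrac32p_\infty\vr^{5/3}\big)>0.
\end{equation}
For $j=0$ we use the values determined by $(\vr_0,\vt_0,\vu_0)$ wherever $\vr_0,\vt_0\in[1/N,N]$ and $|\vu_0|\le N$. Elsewhere we use those determined by $(1,1,0)$. The initial mass, momentum, energy and entropy then converge in $L^1$.

\medskip\noindent{\bf Step 1. Heat conduction.} With $K'=\kappa$, solve
\begin{equation}\label{heat}
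E(\vr,\vt)-h\Delta K(\vt)=E_*,\qquad\vt-\vt_B^j\in W_0^{1,2}(\Omega).
\end{equation}
As $\theta\to0$, $E(\vr,\theta)$ decreases to $\frac32p_\infty\vr^{5/3}$, uniformly for $\vr\le N^2$. So a small positive constant is a subsolution, and a large one is a supersolution. Freeze the increasing nonlinearity outside these bounds and minimize the convex functional for the unknown $K(\vt)$. By the maximum principle, the minimizer lies between the bounds and solves \eqref{heat}.

From now on $E,S,p$ are evaluated at $(\vr,\vt)$. Taking $\Theta=\vt$ in \eqref{adm} gives
\begin{equation}\label{SE}
S-S_*\ge(E-E_*)/\vt.
\end{equation}

\noindent{\bf Step 2. Momentum.} Let $\vu$ minimize the convex functional
\[
\iO\Big(\frac{\vr}{2h}|\vu-\vw|^2+\frac12\bS(\vt,\nabla\vu):\nabla\vu-p\Div\vu-\vr\vg\cdot\vu\Big)
\]
over $\{\vu_B^j+\vv:\vv\in W^{1,\infty}_0,\ |\nabla\vv|\le N\}$, a weakly compact convex subset of $W^{1,2}$. Define
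\[
\langle R,\ph\rangle=\iO\Big(\vr\frac{\vu-\vw}h\cdot\ph+(\bS-p\I):\nabla\ph-\vr\vg\cdot\ph\Big),\qquad D=\langle R,\vu_B^j-\vu\rangle.
\]
The variational inequality with the competitors $\vu_B^j\pm N\ph/\|\nabla\ph\|_\infty$ gives
\begin{equation}\label{VI}
D\ge0,\qquad|\langle R,\ph\rangle|\le N^{-1}D\,\|\nabla\ph\|_\infty\quad\text{for }\ph\in W_0^{1,\infty}.
\end{equation}
We set $Q=\bS:\nabla\vu$. In the scheme, $\sigma$ stands for $Q/(\vt+1/N)$.

\medskip\noindent{\bf Step 3. Transport.} Extend $\vu$ by $\vu_B^j$ outside $\Omega$. Since $|\vu|+|\nabla\vu|\le CN$, the map $X={\rm id}+h\vu$ is a bi--Lipschitz map of $\mathbb R^d$ onto itself. Its Jacobian is $J=1+h\Div\vu+O(h^2N^2)$. On $X(\Omega)$, define
\[
\hat\vr\circ X=\frac\vr J,\quad\hat\vw\circ X=\vu,\quad\hat E\circ X=\frac{E_m}{J^{5/3}}+\frac{a\vt^4+hQ}{J^{4/3}},\quad\hat S\circ X=\frac{S+h\sigma}J.
\]
In words, the viscous heat is given to the radiation, and then both components are compressed adiabatically.

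The triple $(\hat\vr,\hat E,\hat S)$ is admissible. To see this, define $\theta$ by $a\theta^4=a\vt^4+hQ$. Since $hQ\le CN^{-5}(1+\vt)$, we have $\theta\le\vt+1/N$ for large $N$. Hence $\frac43a(\theta^3-\vt^3)\ge hQ/\theta\ge h\sigma$. So \eqref{two} holds with $\theta_1=J^{-2/3}\vt$ and $\theta_2=J^{-1/3}\theta$. Taylor's formula also gives
\begin{equation}\label{work}
J\hat E\circ X=E+h(Q-p\Div\vu)+O(h^2N^3)(1+E).
\end{equation}

Let $\lambda=\min\{1,N^2/\hat\vr\}$, so that $\lambda\in[\frac12,1]$. On $\Omega\cap X(\Omega)$, the next input is $(\lambda\hat\vr,\hat\vw,\lambda\hat E,\lambda\hat S)$. On the inflow strip $A_-=\Omega\setminus X(\Omega)$, it is given by $(\vr_B,\vt_B,\vu_B)^{j+1}$. The outflow strip $A_+=X(\Omega)\setminus\Omega$ is discarded. Conditions \eqref{input} persist; for the last one, use $\hat E\ge\frac32p_\infty\hat\vr^{5/3}+a\theta_2^4$. This completes the cycle.

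\medskip
If $f$ is the density of mass, momentum, entropy or energy of the input, a change of variables gives
\begin{equation}\label{push}
\iO f^{j+1}\varphi=\iO J\,(\hat f\varphi)\circ X+\int_{A_-}f_B^{j+1}\varphi-\int_{A_+}\hat f\varphi-\int_{\Omega\cap X(\Omega)}(1-\lambda)\hat f\varphi.
\end{equation}
Outside $\Omega$ we have $X={\rm id}+h\vu_B^j$. So the boundary of $X(\Omega)$ lies at signed distance $h\vu_B\cdot\vn+O(h^2)$ from $\partial\Omega$. Consequently $|A_\pm|\le Ch$ and, weakly as measures,
\begin{equation}\label{strips}
m_N^\pm:=\sum_j\delta_{t_{j+1}}\otimes1_{A^j_\pm}\,dx\ \rightharpoonup\ m^\pm:=\max\{\pm\vu_B\cdot\vn,0\}\,dt\,dS_x.
\end{equation}
Scalar test functions are extended to $\mathbb R^d$ as $C^1$ functions. Since $hN\to0$, they satisfy, uniformly,
\begin{equation}\label{taylor}
\varphi^{j+1}\circ X-\varphi^j=h(D_t\varphi)^j+o(h)(1+|\vu|).
\end{equation}

\subsection{A priori bounds}

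Fix $\Theta$ as in \eqref{bal}. Let $\cB^j$ be the ballistic energy of $(\vr,\vu,E,S)$ at $t_j$, and $\cB_*^j$ that of the input $(\vr,\vw,E_*,S_*)$. Put $W^j=h\iO(Q-p\Div\vu)$.

Test \eqref{heat} with $1-\Theta^j/\vt$ and use \eqref{SE}. Add the identity defining $D$, and use $2(\vu-\vw)\cdot(\vu-\vu_B)\ge|\vu-\vu_B|^2-|\vw-\vu_B|^2$. This gives
\begin{multline}\label{I}
\cB^j-\cB^j_*+W^j+hD^j+h\iO\Theta^j\gamma\\
\le h\iO\Big((\bS-p\I):\nabla\vu_B^j+\vr\vg\cdot(\vu-\vu_B^j)-\frac\vq\vt\cdot\nabla\Theta^j\Big).
\end{multline}
Next apply \eqref{push} to $\hat f=\frac12\hat\vr|\hat\vw-\vu_B^{j+1}|^2+\hat E-\Theta^{j+1}\hat S$ with $\varphi=1$. Use \eqref{work}, Taylor's formula for $\vu_B$, and \eqref{adm} on $A_+$. The result is
\begin{multline}\label{II}
\cB_*^{j+1}-\cB^j-W^j+L^j+\int_{A_+}F(\hat\vr,\Theta^{j+1})-\int_{A_-}(E_B-\Theta S_B)^{j+1}+h\iO\sigma\,\Theta^{j+1}\circ X\\
\le-h\iO\vr(\vu-\vu_B^j)\cdot(D_t\vu_B)^j-\iO S(\Theta^{j+1}\circ X-\Theta^j)+Ch^2N^3\iO(1+E).
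\end{multline}
Here $L^j=\int_{\Omega\cap X(\Omega)}(1-\lambda)\hat f$. Where $\lambda<1$ we have $\hat\vr>N^2$, so there $\hat f\ge c(\hat E+|\hat S|)$ by \eqref{coer}. In particular, $L^j\ge0$.

Now let $\Theta(t)$ be the harmonic extension of $\vt_B(t)$. It is positive, and it is $C^1$ on $\Ov{\Omega_T}$ by elliptic regularity. With $\mathcal K'=\kappa/\vt$, we have
\[
-\iO\frac\vq\vt\cdot\nabla\Theta=\iO\nabla\mathcal K(\vt)\cdot\nabla\Theta=\iO\nabla\mathcal K(\Theta)\cdot\nabla\Theta\le C.
\]
By \eqref{tr},
\begin{equation}\label{visc}
|\bS|\le C(1+\vt)\sqrt\sigma,\qquad|\mathbb D^0\vu|\le C(1+\vt)^{(1-\Lambda)/2}\sqrt\sigma.
\end{equation}
Thus $|\bS:\nabla\vu_B|\le\ep\sigma+C_\ep(1+E)$.

In case (A), the term with $S$ in \eqref{II} is at most $Ch\iO|S|$. In case (B), we must also bound $h\iO|S||\vu|$. There $0\le\mathcal S\le C(1+\log^+(1/Z))$, so $|S_m||\vu|\le C(\vr|\vu|^2+\vr+\vt^{3/2})$. Moreover, since $\beta>6$, the Korn and Poincar\'e inequalities give
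\[
\iO\vt^3|\vu|\le\ep\iO(|\vu|^2+\vt^\beta)+C_\ep\le C\ep\iO(\sigma+\gamma)+C_\ep.
\]
All remaining terms are controlled by \eqref{coer}. Adding \eqref{I} and \eqref{II}, we obtain
\[
\cB_*^{j+1}-\cB_*^j+hD^j+L^j+c\int_{A_+}\hat\vr^{5/3}+ch\iO(\sigma+\gamma)\le Ch(C+\cB^j).
\]
Also $|W^j|+h\|\bS\|_1\le ChN^2\iO(1+E)$, so \eqref{I} alone gives $C+\cB^j\le2(C+\cB^j_*)$. The discrete Gronwall lemma now yields
\begin{equation}\label{bound}
\max_j\cB^j+\sum_j\Big(hD^j+L^j+\int_{A^j_+}\hat\vr^{5/3}+h\iO(\sigma^j+\gamma^j)\Big)\le C.
\end{equation}

The matter removed by the factor $\lambda$ is negligible:
\begin{equation}\label{cap}
\sum_j\int_{\Omega\cap X(\Omega)}(1-\lambda)\big(\hat\vr+\hat\vr|\hat\vw|+\max\{\hat S,0\}\big)\to0.
\end{equation}
Indeed, where $\lambda<1$ we have $\hat\vr(1+|\hat\vw|)\le CN^{-1/3}\hat E$. There also $\hat S\le\hat E/k$ for any fixed $k$ and large $N$, by \eqref{adm} with $\Theta=k$.

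Let the subscript $N$ denote the functions that take the values of cycle $j$ on $[t_j,t_{j+1})$. By \eqref{bound} and Poincar\'e's inequality, the following are bounded:
\[
\vr_N\text{ in }L^\infty L^{5/3},\quad\vr_N\vu_N\text{ in }L^\infty L^{5/4},\quad\vt_N\text{ in }L^\infty L^4,\quad\log\vt_N,\ \vt_N,\ \vt_N^{\beta/2}\text{ in }L^2W^{1,2}.
\]
By the Sobolev and H\"older inequalities, $\vt_N$ is bounded in $L^3L^9\cap L^{\beta+8/3}(\Omega_T)$. Then \eqref{visc} and Korn's inequality bound
\[
\bS_N\text{ in }L^2L^{4/3},\qquad\vu_N\text{ in }L^2W^{1,r}\cap L^{12/7}W^{1,36/19}\subset L^{12/7}L^{36/7}.
\]
Since $\frac45+\frac7{36}<1$, H\"older's inequality and \eqref{T2} show that
\begin{equation}\label{equi}
\vr_N|\vu_N|^2,\ \ S_N,\ \ S_N\vu_N,\ \ \vt_N^4,\ \ \vq_N/\vt_N\quad\text{are bounded in }L^q(\Omega_T)\text{ for some }q>1.
\end{equation}

\subsection{Approximate field equations}

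We use \emph{Lipschitz truncation} \cite{AF,DMS}. For $\ph\in W^{1,m}_0(\Omega)$, $1<m<\infty$, and $k>0$, there is $\ph_k\in W_0^{1,\infty}(\Omega)$ with $\|\nabla\ph_k\|_\infty\le Ck$ and $|\{\ph_k\ne\ph\}|\le Ck^{-m}\|\ph\|^m_{W^{1,m}}$.

\begin{Lemma}[Momentum]
Let $\ph^j$ be bounded in $W_0^{1,100}(\Omega)$ uniformly in $j$ and $N$, and extended by zero. Then, uniformly in $l$,
\begin{multline}\label{M}
\iO\vr^l\vu^l\cdot\ph^l-\iO\vr^0\vw^0\cdot\ph^0=\sum_{j<l}\iO\vr^j\vu^j\cdot(\ph^{j+1}\circ X^j-\ph^j)\\
+h\sum_{j\le l}\iO\big((p^j\I-\bS^j):\nabla\ph^j+\vr^j\vg^j\cdot\ph^j\big)+o(1).
\end{multline}
\end{Lemma}

\begin{proof}
Add the definition of $R^j$ to \eqref{push} for the momentum, and sum over $j$. The terms with $1-\lambda$ are covered by \eqref{cap}. On $A_+$ the test function vanishes, and on $A_-$ it is $O(h^{1/2})$ by H\"older continuity. It remains to show that $h\sum_j|\langle R^j,\ph^j\rangle|\to0$.

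Truncate with $m=100$ and $k=\sqrt N$. By \eqref{VI} and \eqref{bound}, the functions $\ph^j_k$ contribute $O(N^{-1/2})$. H\"older's inequality gives $\|\ph^j-\ph^j_k\|_{W^{1,4}}\le Ck^{-24}=CN^{-12}$. On the other hand, $\vr|\vu-\vw|/h\le CN^{10}$ and $p\le C(N^{10/3}+\vt^4)$, while $\bS_N$ and $\vt_N^4$ are bounded in $L^{4/3}(\Omega_T)$. So $h\sum_j\|R^j\|_{(W_0^{1,4})^*}\le CN^{10}$, and the differences contribute $O(N^{-2})$.
\end{proof}

Let $\mathfrak B$ be the set of smooth functions on $[0,\infty)$ that are constant for large arguments. Put $b^\sharp(z)=zb'(z)-b(z)$. For $b\in\mathfrak B$ and large $N$, we have $b(\lambda\hat\vr)=b(\hat\vr)$. Also $\partial_J(Jb(z/J))=-b^\sharp(z/J)$. Therefore
\begin{multline}\label{R}
\iO b(\vr^{j+1})\varphi=\iO\big(b(\vr)-hb^\sharp(\vr)\Div\vu+O(h^2N^2)\big)\varphi\circ X\\
+\int_{A_-}b(\vr_B^{j+1})\varphi-\int_{A_+}b(\hat\vr)\varphi.
\end{multline}

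Finally, let $0\le\varphi\in C_c^1(\Omega)$. Test \eqref{heat} with $\varphi/\vt$, and use \eqref{SE} and \eqref{push}. For large $N$,
\begin{equation}\label{S}
\begin{aligned}
\iO(S^j-S^j_*)\varphi&\ge h\iO\Big(\gamma\varphi+\frac\vq\vt\cdot\nabla\varphi\Big),\\
\iO S_*^{j+1}\varphi&=\iO(S^j+h\sigma)\,\varphi\circ X-\iO(1-\lambda)\hat S\varphi.
\end{aligned}
\end{equation}

\subsection{Convergence of the temperature}

From now on we pass to subsequences freely. The weak limits of $\vr_N,\vt_N,\vu_N$ are $\vr,\vt,\vu$, and a bar denotes the weak limit of a nonlinear expression.

Fix an even function $\chi\in C_c^\infty(-1,1)$ that is nonincreasing on $[0,1)$ and equal to $1$ near $0$. Put
\[
\vk_\ep(z)=\frac{z\,\chi(|z|/\ep)}{|S^{d-1}|\,|z|^d},\qquad\text{so that}\qquad\Div\vk_\ep=\delta_0-\omega_\ep.
\]
Here $\omega_\ep$ is a smooth nonnegative mollifier supported in $\{|z|<\ep\}$.

Call a sequence $f_N$ \emph{time--compact} if it is bounded in $L^\infty L^1$ and $t\mapsto\iO f_N\varphi$ is precompact in $L^1(0,T)$ for each $\varphi\in C_c^\infty(\Omega)$. By Helly's theorem, $b(\vr_N)$, $\vr_N\vu_N$ and $S_N$ are time--compact. Indeed, \eqref{R} bounds the variation of the first integral, and \eqref{M} does the same for the second up to a uniform $o(1)$. For $\varphi\ge0$, \eqref{S} bounds the negative variation of the third, which suffices because it is bounded.

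The next lemma is a variant of \cite[Lemma 5.1]{L}.

\begin{Lemma}\label{prod}
Let $f_N$, $g_N$ and $f_Ng_N$ converge weakly in $L^1(\Omega_T)$ to $f$, $g$ and $\Ov{fg}$. Suppose $f_N$ is time--compact and $\nabla g_N$ is bounded in $L^1(\Omega_T)$. Then $\omega_\ep*f_N\to\omega_\ep*f$ in $L^1(0,T;L^1(\{\dd>\ep\}))$, and $\Ov{fg}=fg$.
\end{Lemma}

\begin{proof}
The first claim follows by taking $\varphi=\omega_\ep(x-\cdot)$ and using dominated convergence in $x$. Suppose first that $g_N$ is uniformly bounded, and let $\psi\in C_c^\infty(\Omega_T)$. Then $\psi g_N-\omega_\ep*(\psi g_N)$ is bounded, and it is $O(\ep)$ in $L^1$. Since $f_N$ is equi--integrable, $\int f_N\psi g_N$ differs from $\int(\omega_\ep*f_N)\psi g_N$ by an amount that tends to $0$ with $\ep$, uniformly in $N$. Let $N\to\infty$ and then $\ep\to0$.

In general, apply this to $g_N$ truncated at $\pm k$. Then let $k\to\infty$, using the equi--integrability of $g_N$ and $f_Ng_N$.
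\end{proof}

Since $\log\vt_N$ is bounded in $L^2$, the Young measure of $(\vr_N,\vt_N)$ is a probability measure on $[0,\infty)\times(0,\infty)$. Lemma \ref{prod}, applied to $b(\vr_N)$ and to bounded Lipschitz functions of $\vt_N$, shows that it is a product $\cY\otimes\mathcal Z$. Applied to $S_N$ and $\arctan\vt_N$, the lemma gives
\[
\iiint\big(S(z,\theta)-S(z,\theta')\big)(\arctan\theta-\arctan\theta')\,d\cY(z)\,d\mathcal Z(\theta)\,d\mathcal Z(\theta')=0.
\]
As $S$ is strictly increasing in $\theta$, even for $z=0$, the measure $\mathcal Z$ is a Dirac mass. Thus $\vt_N\to\vt>0$ a.e.

\subsection{Pressure}

For $b\in\mathfrak B$, let $b_N=b(\vr_N)1_\Omega$ and $\vV_N=\vk_\ep*b_N$. This field is a gradient, and the Calder\'on--Zygmund inequality gives, for $1<q<\infty$,
\begin{equation}\label{V}
\Div\vV_N=b_N-\omega_\ep*b_N,\qquad\|\vV_N\|_\infty\le C\ep\|b\|_\infty,\qquad\|\nabla\vV_N\|_q\le C_q\|b_N\|_q.
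\end{equation}

\begin{Lemma}\label{key}
There is $\alpha>0$ such that, for $\psi\in C_c^\infty(\Omega_T)$ and small $\ep$,
\[
\limsup_{N\to\infty}\Big|\iT\psi\,(p_N\I-\bS_N):\nabla\vV_N\Big|\le C\ep^\alpha.
\]
The constant depends on $b$ only through $\|b\|_\infty+\|b^\sharp\|_\infty$.
\end{Lemma}

\begin{proof}
Use $\ph^j=\psi^j\vV^j$ in \eqref{M}, with $l$ the last index. The terms containing $\vg$ or an increment or derivative of $\psi$ are $O(\ep)$ by \eqref{V}. It remains to estimate $\psi^{j+1}\circ X\,\vr\vu\cdot(\vV^{j+1}\circ X-\vV^j)$. For $x$ near the support of $\psi$,
\[
\vV^{j+1}(X(x))=\int\vk_\ep\big(X(x)-X(y)\big)\,J(y)\,b\big(\vr(y)/J(y)\big)\,dy.
\]
We have $h|\vu(x)-\vu(y)|\le\frac12|x-y|$ and $|\nabla\vk_\ep(z)|\le C|z|^{-d}$. Also $|Jb(\vr/J)-b(\vr)|\le Ch|\nabla\vu|$. The mean value theorem therefore gives
\[
|\vV^{j+1}\circ X-\vV^j|(x)\le Ch\int_{|z|<2\ep}\Big(\frac{|\vu(x)-\vu(x-z)|}{|z|^d}+\frac{|\nabla\vu(x-z)|}{|z|^{d-1}}\Big)dz.
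\]
The $L^5$ norm of the right side is at most $Ch\ep^\alpha\|\vu\|_{W^{1,36/19}}$. For the first term, interpolate between $L^1$ and $L^{36/7}$ to get $\|\vu-\vu(\cdot-z)\|_5\le C|z|^\alpha\|\vu\|_{W^{1,36/19}}$. For the second, use Young's inequality with the exponent $\frac{180}{121}<\frac32$. Since $\vr_N\vu_N$ is bounded in $L^\infty L^{5/4}$, the sum over $j$ is $O(\ep^\alpha)$.
\end{proof}

\subsubsection{Equi--integrability}

Take $\psi\ge0$ and $b(z)=1-\chi(z/k)$. Then $\|b_N\|_{L^\infty L^1}\le C/k$. Lemma \ref{key} and \eqref{V} with $q=4$ give
\[
\limsup_N\int_{\{\vr_N>k\}}\psi p_N\le C_\ep k^{-1}+Ck^{-1/4}+C\ep^\alpha.
\]
Let $k\to\infty$ and then $\ep\to0$. By \eqref{T1} and \eqref{equi}, $p_N$ is locally equi--integrable.

Near the boundary, use \eqref{M} with $\ph=\min\{\dd,\delta\}\nabla\dd$, where $\nabla\dd$ is replaced by a $C^1$ field that agrees with it near $\partial\Omega$. Then
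\[
|\ph|\le C\delta,\qquad\Div\ph=1_{\{\dd<\delta\}}+O(\delta),\qquad|\nabla\ph|\le C(1_{\{\dd<\delta\}}+\delta).
\]
Hence
\[
\limsup_N\int_0^T\!\!\int_{\{0<\dd<\delta\}}p_N\le C\delta+C\sup_N\int_0^T\!\!\int_{\{0<\dd<2\delta\}}(|\bS_N|+\vr_N|\vu_N|^2).
\]
The right side tends to $0$ with $\delta$. So $p_N$ and $E_N$ are equi--integrable on all of $\Omega_T$.

\subsubsection{Effective viscous flux}

Put $\nu=(2-\frac2d)\mu+\eta$. Since $\nabla\vV_N$ is symmetric,
\[
\bS_N:\nabla\vV_N=\nu(\vt_N)\Div\vu_N\Div\vV_N+2\mu(\vt_N)\Div\big((\vV_N\cdot\nabla)\vu_N-\vV_N\Div\vu_N\big).
\]
The last term disappears from Lemma \ref{key} as $N\to\infty$ and then $\ep\to0$. Indeed, if $\mu(\vt_N)$ is replaced by a smooth function $\mu_0$, its contribution is $O(\ep)$ after an integration by parts. The replacement costs at most $C\|\mu(\vt_N)-\mu_0\|_{L^4(\Omega_T)}$, uniformly in $\ep$, by \eqref{V}. This can be made arbitrarily small, because $\mu(\vt_N)$ converges in $L^4(\Omega_T)$.

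In the remaining terms, $\omega_\ep*b_N$ converges boundedly in measure, by Lemma \ref{prod}. Write $\Ov b=\Ov{b(\vr)}$ and $[b]=\Ov{b(\vr)\Div\vu}-\Ov b\Div\vu$. Letting $N\to\infty$ and then $\ep\to0$, we obtain
\begin{equation}\label{evf}
\nu(\vt)[b]=\Ov{p\,b}-\Ov p\,\Ov b=\frac12\iint\big(p(y,\vt)-p(z,\vt)\big)\big(b(y)-b(z)\big)\,d\cY(y)\,d\cY(z).
\end{equation}

\subsection{Convergence of the density}

We approximate $z$ and $z\log z$ by the following members of $\mathfrak B$:
\[
H_k(z)=\int_0^z\chi\Big(\frac{\log y}k\Big)dy,\qquad B_k(z)=-z\int_z^\infty\frac{H_k(y)}{y^2}\,dy.
\]
They satisfy
\[
0\le H_k'\nearrow1,\quad B_k^\sharp=H_k,\quad B_k''=H_k'/z,\quad H_k^\sharp(0)=0,\quad|(H_k^\sharp)'|\le C/k,\quad|H_k^\sharp|\le1+H_k.
\]
For the last bound, note that $H_k'$ is nonincreasing on $[1,\infty)$.

\subsubsection{Oscillations}

Let $r'=8/(3+\Lambda)$ be the exponent conjugate to $r$. By H\"older's inequality,
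\begin{equation}\label{hol}
\|[b]\|_{L^1(\Omega_T)}\le C\Big(\iT\langle\cY,|b-\Ov b|^{r'}\rangle\Big)^{1/r'}.
\end{equation}
Put $\xi=|H_k(y)-H_k(z)|$, so that $\xi\le|y-z|$. By \eqref{T1}, the integrand in \eqref{evf} with $b=H_k$ is at least $c(\vt\xi^2+\xi^{8/3})$. We have $r'\le2\Lambda+\frac83(1-\Lambda)$. So for $\xi\ge1$, Young's inequality shows that the integrand is at least $c\nu(\vt)\xi^{r'}$. By Jensen's inequality,
\[
[H_k]\ge0,\qquad\langle\cY,|H_k-\Ov{H_k}|^{r'}\rangle\le1+C[H_k].
\]
Together with \eqref{hol}, this bounds the last average in $L^1(\Omega_T)$, uniformly in $k$. Fatou's lemma gives
\[
A:=\langle\cY,|z-\vr|^{r'}\rangle^{1/r'}\in L^{r'}(\Omega_T).
\]
Now \eqref{hol} gives $\|[b]\|_{L^1}\le C\|b'\|_\infty$. Also $|\Ov{H_k}-H_k(\vr)|\le A$, and this difference tends to $0$ a.e. Therefore, as $k\to\infty$,
\begin{equation}\label{small}
[H_k^\sharp]\to0\quad\text{and}\quad\ep_k:=|\Ov{H_k}-H_k(\vr)|\,|\Div\vu|\to0\quad\text{in }L^1(\Omega_T).
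\end{equation}

\subsubsection{Renormalization}

We absorb the initial and inflow data by an extension. For $t\ge0$ and $x\notin\Omega$, set $\vr=\vr_B$ and $\vu=\vu_B$. For $t<0$, set $\vu=0$ and keep $\vr$ equal to its initial value. In both regions, put $\cY=\delta_\vr$ and $[b]=0$. Let
\[
\mathcal O=\big((-\infty,T)\times\mathbb R^d\big)\setminus\{(t,x)\in[0,T]\times\partial\Omega:\vu_B\cdot\vn\ge0\}.
\]
Sum \eqref{R}, and use \eqref{strips}, \eqref{taylor} and Lemma \ref{prod}. The initial and inflow terms cancel against those of the extension, and we get
\begin{equation}\label{ren}
\partial_t\Ov b+\Div(\Ov b\vu)+\Ov{b^\sharp}\Div\vu+[b^\sharp]=b'(\vr)f\quad\text{in }\mathcal D'(\mathcal O).
\end{equation}
Here $f=\partial_t\vr_B+\Div(\vr_B\vu_B)$ for $t>0$, $x\notin\Omega$, and $f=0$ elsewhere.

The \emph{DiPerna--Lions lemma} \cite{DL} says the following. Suppose that, in an open set, $\rho$ is bounded, the functions $\vu,\nabla\vu,g$ are locally integrable, and $\partial_t\rho+\Div(\rho\vu)=g$. Then, for $B\in C^1$,
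\[
\partial_tB(\rho)+\Div(B(\rho)\vu)+B^\sharp(\rho)\Div\vu=B'(\rho)g.
\]
Apply it to $\rho=\Ov{H_l}$ and $B=B_k$, and let $l\to\infty$. The factor $B_k'(\Ov{H_l})\Ov{H_l^\sharp}$ tends to $0$ a.e. It is also bounded, because $B_k'$ has bounded support and $|\Ov{H_l^\sharp}|\le1+\Ov{H_l}$. By \eqref{small}, we obtain
\[
\partial_tB_k(\vr)+\Div(B_k(\vr)\vu)+H_k(\vr)\Div\vu=B_k'(\vr)f.
\]
Subtract this from \eqref{ren} with $b=B_k$. The Jensen gap $\Xi_k=\Ov{B_k}-B_k(\vr)$ is bounded and nonnegative, and it vanishes outside $\Omega_T$. Since $[H_k]\ge0$, it satisfies
\[
\partial_t\Xi_k+\Div(\Xi_k\vu)\le\ep_k\quad\text{in }\mathcal D'(\mathcal O).
\]

Test this inequality with $(T-t)\big(\zeta+(1-\zeta)c_\delta\big)$, where $\zeta\in C_c^\infty(\mathcal O)$ and $0\le\zeta\le1$. Let $\delta\to0$. The derivatives of $\zeta$ carry the factor $1-c_\delta$ and drop out. The term $(\vu-\vu_B)\cdot\nabla c_\delta$ tends to $0$ in $L^1$, by Poincar\'e's inequality in the boundary layer. The positive part of $\vu_B\cdot\nabla c_\delta$ tends weakly to $m^-$. Hence
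\[
\iT\Xi_k\le T\iT\ep_k+T\|\Xi_k\|_\infty\int(1-\zeta)\,dm^-.
\]
The measure $m^-$ is carried by $\mathcal O$, so the last term is as small as we wish. Thus $\iT\Xi_k\to0$ by \eqref{small}.

But $\Xi_k$ is nondecreasing in $k$, because $B_{k+1}-B_k$ is convex. Hence $\Xi_k=0$ for every $k$. Where $\vr>0$, the function $B_k$ is strictly convex near $\vr$ for large $k$, and so $\cY=\delta_\vr$. Where $\vr=0$, this is automatic. We conclude that $\vr_N\to\vr$ a.e.

\subsection{Conclusion}

By Vitali's theorem, $p_N$, $E_N$ and $S_N$ converge in $L^1(\Omega_T)$ to their values at $(\vr,\vt)$. The quantities $\vr_N\vu_N$, $S_N\vu_N$, $\bS_N$ and $\vq_N/\vt_N$ are equi--integrable, and they are linear in weakly convergent factors with a.e.\ convergent coefficients. So they converge weakly to the expected limits. Lemma \ref{prod} gives $\vr_N\vu_N\otimes\vu_N\rightharpoonup\vr\vu\otimes\vu$.

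The productions $\sigma_N$ and $\gamma_N$ are nonnegative quadratic forms in $\nabla\vu_N$ and $\nabla\vt_N$, with a.e.\ convergent coefficients. By Egorov's theorem and convexity, their integrals against nonnegative continuous weights are lower semicontinuous.

On the outflow strips, \eqref{bound} gives $\int\hat\vr^{5/3}dm_N^+\le C$. By H\"older's inequality and Riesz's theorem, $\hat\vr\,m_N^+\rightharpoonup\vr\,m^+$ for some $0\le\vr\in L^{5/3}(m^+)$. This defines the outflow density. For continuous $z>0$, convexity gives $F(\hat\vr,\Theta)\ge\partial_\vr F(z,\Theta)\hat\vr-p(z,\Theta)$. Hence
\[
\liminf_N\int\psi F(\hat\vr,\Theta)\,dm_N^+\ge\int\psi\big(\partial_\vr F(z,\vt_B)\vr-p(z,\vt_B)\big)\,dm^+\qquad\text{for }\psi\ge0.
\]
By approximation, we may take for $z$ the truncation of $\vr$ to $[1/k,k]$. As $k\to\infty$, the right side increases to $\int\psi F(\vr,\vt_B)\,dm^+$.

We can now sum the discrete relations, using \eqref{strips}, \eqref{taylor} and \eqref{cap}. Formula \eqref{push} for the mass gives \eqref{mass}, and \eqref{M} gives \eqref{mom}, at first for test functions vanishing near $t=T$. These identities and the bounds imply that $\vr$ and $\vr\vu$ have weakly continuous representatives, and then they hold for all $\tau$. Relations \eqref{S} give \eqref{ent}.

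Finally, let $\Theta$ and $\psi$ be arbitrary as in \eqref{bal}. Multiply \eqref{I} by $\psi^j$ and \eqref{II} by $\psi^{j+1}$, drop $D^j,L^j\ge0$, and sum over $j$. The energies and the terms $W^j$ add up to
\[
-\psi(0)\cB^0_*-\sum_j(\psi^{j+1}-\psi^j)(\cB^j+W^j),\qquad\text{where }W^j=O(hN^2).
\]
This converges to $-\psi(0)\cB(0)-\int_0^T\psi'\cB$. The other terms were treated above, and \eqref{bal} follows. The regularity required in Definition \ref{def} is inherited from the uniform bounds. We have thus established \cite[Theorem 4.1]{CF}.

\begin{Theorem}[Global existence]\label{main}
Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded domain of class $C^3$, and let $T>0$ and $\vg\in L^\infty(\Omega_T;\mathbb R^d)$. Let $\vu_B$, $\vr_B$, $\vt_B$ be twice continuously differentiable functions of $(t,x)$, with $\inf\vr_B>0$ and $\inf\vt_B>0$ on $[0,T]\times\partial\Omega$. Assume \eqref{eos} and \eqref{tr}. If $\vt_B$ depends on $x$, assume also {\rm(B)}.

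Then, for all $\vr_0>0$, $\vt_0>0$ and $\vu_0$ with
\[
\iO\Big(\frac12\vr_0|\vu_0|^2+\vr_0e(\vr_0,\vt_0)-\vt_B(0)\vr_0s(\vr_0,\vt_0)\Big)<\infty,
\]
problem \eqref{nsf}, \eqref{bc} has a weak solution in $\Omega_T$ in the sense of Definition \ref{def}.
\end{Theorem}

\end{document}
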